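# Parameterized Matching with Mismatches in Near-Linear Time and Small Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In parameterized matching with $k$ mismatches, a pattern of length $m$ occurs in a text of length $n$ wherever a one-to-one renaming makes it differ from the text in at most $k$ places. For a pattern with $\sigma$ distinct symbols, the known algorithms pay at least about $k$ or about $\sigma^2$ per alignment. We give a randomised algorithm running in $\tilde O(n+\frac nm(\sigma+k^2)k^{1+o(1)})$ time, which is near-linear when $k(\sigma+k^2)\le m^{1-\varepsilon}$. This is essentially optimal for $\sigma\ge k^2$, and $nk$ is essentially optimal for unrestricted alphabets, unless the Formula-Pair problem, and with it Orthogonal Vectors, has a truly subquadratic algorithm. We also solve the problem in a stream with $\tilde O(k+\sigma)$ space, which is unconditionally optimal up to logarithmic factors.

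## 1 Introduction

Suppose that a piece of code is copied, its identifiers are renamed, and a few of them are renamed wrongly. Finding the copy is the problem of *parameterized matching with mismatches*. For instance, no renaming turns `xyyzx` into `pqqrq`, but x→p, y→q, z→r leaves a single mismatch. The best renaming may change from one alignment to the next, and finding it is a weighted bipartite matching problem. We ask whether a new matching really has to be computed at every alignment, and how much memory is needed when the input arrives as a stream.

### 1.1 Background

Without renaming, the $k$-mismatch problem is well understood. The $O(nk)$ bound of Landau and Vishkin [21] was improved by Amir, Lewenstein and Porat [5], and later to $\tilde O(n+\frac nm k^2)$ by Clifford et al. [16]. Bringmann, Künnemann and Wellnitz [11] and Charalampopoulos, Kociumaka and Wellnitz [13] showed that a pattern either has few approximate occurrences or is nearly periodic. In a stream, $\tilde O(k)$ space suffices [17].

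Without mismatches, parameterized matching is also well understood. It was introduced by Baker [7] and takes near-linear time [4]. Jalsenius, Porat and Sach [19] solved it in a stream with $O(\sigma\log m)$ words. Their key observation is that the predecessor string of a window differs from that of the whole text only at one position per symbol. They use it to correct fingerprints, and to show that nearby matches consist of $O(\sigma)$ exceptions and one arithmetic progression. They do not allow mismatches in parameterized matching. We carry their observation, and both of its uses, over to that problem.

### 1.2 Problem definition and related work

Strings are indexed from 0, and we write $X_i$ for the window $X[i..i+m)$ of a string $X$. For strings of equal length, the *parameterized distance* $\mathrm{pd}(X,Y)$ is the minimum of $\mathrm{Ham}(f(X),Y)$ over injective maps $f$ on symbols. It is symmetric and satisfies the triangle inequality. Strings at distance 0 *p-match*. Given a pattern $P$, a text $T$ and $k\ge1$, the task is to output $\min(\mathrm{pd}(P,T_i),k+1)$ for every $i$. The pattern has at most $\sigma$ distinct symbols, and the text alphabet is unrestricted. As in [18], every symbol may be renamed.

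Let $G(X,Y)$ be the bipartite graph in which position $j$ adds weight 1 to the edge from the left vertex $X[j]$ to the right vertex $Y[j]$. Then $\mathrm{pd}(X,Y)=|X|-\mathrm{mwm}(G(X,Y))$, where mwm is the maximum weight of a matching.

Hazay, Lewenstein and Sokol [18] gave an $O(nk^{1.5}+mk\log m)$-time algorithm in 2004. Modern flow algorithms [10, 14] reduce this to $\tilde O(nk^{1+o(1)})$. Apostolico, Erdős and Lewenstein [6] treated run-length encoded strings. Saha, Kaowsar, Siyam and Rahman [22] compute all distances with a convolution for every pair of symbols and a matching for every alignment. They ask whether large alphabets can be handled as for the Hamming distance, where $\tilde O(n\sqrt m)$ time suffices, or whether renaming makes the problem harder. We know of no sublinear-space streaming algorithm for the problem.

### 1.3 Our new results

Throughout, $\tilde O$ hides factors polylogarithmic in $n$, and logarithms are binary. Our algorithms are correct with high probability, meaning $1-n^{-c}$ for any fixed $c$.

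**Theorem 1.** *Parameterized matching with $k$ mismatches can be solved in time*
$$\tilde O\Big(n+\frac nm(\sigma+k^2)\,k^{1+o(1)}\Big).$$

This improves on $nk$ by a polynomial factor whenever $k=m^{\Omega(1)}$ and $\sigma+k^2\le m^{1-\Omega(1)}$. For $\sigma=m^{1/2}$ and $k=m^{1/5}$, for example, the time drops from about $nm^{1/5}$ to $\tilde O(n)$.

The term $\frac nm\sigma k$ appears to be unavoidable. In the *Formula-Pair* problem [1] we are given a Boolean formula $F(A,B)$ of size $s$ and two lists of $N$ assignments, one for $A$ and one for $B$. We must decide whether some pair satisfies $F$.

**Theorem 2.** *Fix $0<\alpha\le\beta\le1\le\gamma$ with $\alpha+\beta>1$. Suppose that for some $\varepsilon>0$ the positions with $\mathrm{pd}(P,T_i)\le k$ can be reported in $O(m^{\gamma-1+\alpha+\beta-\varepsilon})$ time whenever $k\le m^\alpha$, $\sigma\le m^\beta$ and $n=O(m^\gamma)$. Then Formula-Pair can be solved in $N^{2-\Omega(1)}s^{O(1)}$ time.*

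Such an algorithm would refute the Orthogonal Vectors hypothesis and would solve Formula-SAT exponentially faster than exhaustive search. We do not appeal to the Strong Exponential Time Hypothesis, a refutation of which has been announced (see [15]).

If Formula-Pair is hard, then Theorem 1 has the right exponent for all $\sigma\ge k^2$. Taking $\beta=1$ shows that $nk$ is the right bound for unrestricted alphabets, even when $k$ is a tiny power of $m$. Taking $\alpha=\beta=1$ answers the question of [22] under the same assumption: renaming does make the problem harder. We do not determine the time complexity when $\sigma$ is polynomially smaller than both $k^2$ and $m$.

In the streaming model, $P$ and then $T$ arrive symbol by symbol, each answer is due at once, and all storage is charged. Here our bounds are unconditional and match for all $k$ and $\sigma$.

**Theorem 3.** *For $n=m^{O(1)}$, there is a streaming algorithm that uses $\tilde O(k+\sigma)$ bits and $\tilde O((k+\sigma)^2)$ time per symbol. For $\sigma\ge2$, every randomised streaming algorithm needs $\Omega(k+\sigma)$ bits in the worst case.*

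The lower bounds are proved in Appendix A.

### 1.4 Tools

We use a word RAM with $\Theta(\log n)$-bit words, and symbols are integers bounded by a polynomial in $n$. We rely on two published algorithms.

- A maximum-weight matching in a bipartite graph with $e$ edges and integer weights at most $n$ can be found deterministically in $\tilde O(e^{1+o(1)})$ time, via minimum-cost flow [10].
- Clifford, Kociumaka and Porat [17] solve the ordinary streaming $K$-mismatch problem over polynomial alphabets with high probability, using $\tilde O(K)$ bits and $\tilde O(\sqrt K)$ time per symbol. For a reported occurrence, their algorithm lists in $O(K)$ time the mismatching positions with both symbols at each.

## 2 Overview, key properties and notation

The *predecessor string* [7] has $\mathrm{pred}(X)[j]$ equal to the distance from $j$ to the previous occurrence of $X[j]$, or 0 if there is none. Strings that p-match have the same predecessor string. The observation of [19] survives mismatches in the following form.

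**Lemma 4.** *If $\mathrm{pd}(P,T_i)\le k$, then $\mathrm{pred}(P)$ differs from $\mathrm{pred}(T_i)$ in at most $3k$ positions, and from $\mathrm{pred}(T)_i$ in at most $4k+\sigma$ positions.*

*Proof.* A substitution changes at most three predecessor values: its own, and those of the next occurrences of the old and the new symbol. The strings $\mathrm{pred}(T_i)$ and $\mathrm{pred}(T)_i$ can differ only at first occurrences within $T_i$, and $T_i$ has at most $\sigma+k$ distinct symbols. ∎

The converse fails badly. The strings $a^m$ and $a^{m/2}b^{m/2}$ are at distance $m/2$, yet their predecessor strings differ in one place. Much of our work goes into recovering what the predecessor string hides.

For a fixed $i$, call $j$ a *start* if $\mathrm{pred}(P)[j]$ is zero or differs from $\mathrm{pred}(T_i)[j]$. The *strand* of a start $j$ consists of $j$ and the following occurrences of $P[j]$ in $P$, up to but excluding the next start among them. The *rank* of $j$ is the number of earlier occurrences of $P[j]$.

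**Lemma 5.** *The strands partition $[0,m)$, and each consists of consecutive occurrences of one symbol in $P$ and also in $T_i$. Hence $G(P,T_i)$ is determined by the symbol frequencies of $P$ together with $P[j]$, $T_i[j]$ and the rank of $j$ for every start $j$.*

*Proof.* A position that is not a start has the same predecessor in both strings. The size of a strand is the rank of the next start with the same pattern symbol, or that symbol's frequency if there is none, minus the rank of its own start. ∎

The main algorithm first discards the positions whose distance is well above $k$. If few candidates remain in a piece of the text, it verifies them one by one. Otherwise the piece is highly structured, and only $\tilde O(k^2)$ candidates need to be verified.

### 2.1 The structure of approximate matches

Call a string $R$ indexed by $\mathbb Z$ *regular with step $q$* if

- $R[x]=R[y]$ exactly when $R[x+q]=R[y+q]$, and
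- the set of occurrences of each symbol is invariant under translation by some $\lambda\in[1,m/8]$.

**Lemma 6.** *There is a constant $c$ with the following property. Let $m\le n\le5m/4$ and $\kappa\ge1$. Let $S\subseteq[0,n-m]$ contain $0$ and $n-m$, with $\mathrm{pd}(P,T_i)\le\kappa$ for all $i\in S$. If $|S|>c(\sigma+\kappa)\log m$, then there is a regular string $R$ whose step $q$ divides every element of $S$, such that $\mathrm{pd}(P,R_0)$ and $\mathrm{pd}(T,R[0..n))$ are $O(\kappa\log m)$. Given $S$, we can compute $q$ and $R[0..n)$ in $\tilde O(m)$ time.*

The alphabet size affects the threshold on $|S|$, but not the distance to $R$. The lemma is an approximate counterpart of the structural lemma of [19], and a parameterized counterpart of [11, 13]. A dichotomy of this kind for Cartesian tree matching appears in [12], and Shinohara and Yoshinaka [23] use bi-infinite distance codes for exact parameterized periods. We prove the lemma in Section 5.

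We will repeatedly use the following fact for $n\le5m/4$.

**(U)** *If $C\subseteq\mathbb Z$ is invariant under translation by $\lambda\in[1,m/8]$, then every interval of at least $\lfloor m/4\rfloor$ integers in $[0,n)$ contains at least an eighth of $C\cap[0,n)$.*

Indeed, the interval contains $z=\lfloor m/(4\lambda)\rfloor\ge2$ full periods, while $[0,n)$ is covered by $5(z+1)\le8z$ periods.

## 3 The main algorithm

### 3.1 Finding candidates

The first test below is a sampled form of the randomised function matching of Amir et al. [3]. The second uses a discrete entropy to detect maps that are far from injective. We assume $m\ge2$.

**Lemma 7.** *In $\tilde O(n)$ time we can compute a set of candidates that, with high probability, contains every $i$ with $\mathrm{pd}(P,T_i)\le k$ and only $i$ with $\mathrm{pd}(P,T_i)\le\kappa:=\lceil17k\log m\rceil$.*

*Proof.* Fix $i$, let $w(a,b)$ be the weights of $G(P,T_i)$, and let $h_a$ be the frequency of $a$ in $P$. The minimum of $\mathrm{Ham}(\varphi(P),T_i)$ over *all* functions $\varphi$ is
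$$\delta_i=\sum_a\big(h_a-\max_b w(a,b)\big)\le\mathrm{pd}(P,T_i).$$

In one trial, each $j\in[0,m)$ is selected independently with probability $1/(4k)$ and given a uniformly random partner $j'$ among the occurrences of $P[j]$. Position $i$ passes if $T_i[j]=T_i[j']$ for all selected $j$. Let $p_j$ be the probability that a random partner violates this equation. Then
$$\sum_jp_j=\sum_a\Big(h_a-\frac1{h_a}\sum_bw(a,b)^2\Big)\in[\delta_i,2\delta_i],$$
because $M^2\le\sum_bw(a,b)^2\le Mh_a$ for $M=\max_bw(a,b)$. So $i$ passes with probability $\prod_j(1-p_j/(4k))$. This is at least $1/2$ if $\delta_i\le k$, and at most $e^{-2}$ if $\delta_i\ge8k$.

A random linear combination of the equations modulo a large prime is evaluated for all $i$ by one convolution. We run $O(\log n)$ trials and keep the positions that pass at least a third of them.

Next let $\psi(x)=\sum_{t=1}^x\lfloor\log t\rfloor$, and let $\Phi(X)$ be the sum of $\psi$ over the symbol frequencies of $X$. One substitution in a string of length $m$ changes $\Phi$ by at most $\log m$. Merging a symbol of frequency $y$ into one of frequency $x\ge y$ increases $\Phi$ by at least $y$, since $x+t\ge2t$ for $t\le y$.

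We compute all $\Phi(T_i)$ with a sliding window and discard $i$ if $\Phi(T_i)>\Phi(P)+k\log m$. No position at distance at most $k$ is lost.

If $i$ survives both tests, some $\varphi$ has $\mathrm{Ham}(\varphi(P),T_i)<8k$, and so $\Phi(\varphi(P))\le\Phi(P)+9k\log m$. Merge the symbols of each fibre of $\varphi$ into its most frequent one. This yields a string that p-matches $\varphi(P)$, and it changes at most $\Phi(\varphi(P))-\Phi(P)$ positions of $P$. Thus $\mathrm{pd}(P,T_i)\le8k+9k\log m\le\kappa$. ∎

### 3.2 Verifying one position

The reduction to a graph with $O(k)$ edges is due to [18]. We implement it with the corrected fingerprints of [19], so that positions can be verified in any order.

**Lemma 8.** *After $\tilde O(n)$ preprocessing, $\min(\mathrm{pd}(P,T_i),k+1)$ can be computed for any $i$ in $\tilde O(k^{1+o(1)})$ time, with high probability.*

*Proof.* Take a random $r$ modulo a sufficiently large prime of $O(\log n)$ bits. Up to a factor $r^i$, the Karp–Rabin fingerprint $\sum_{j\in[x,y)}\mathrm{pred}(T_i)[j]\,r^j$ equals the sum of $\mathrm{pred}(T)[u]\,r^u$ over all $u\in[i+x,i+y)$ with $u-\mathrm{pred}(T)[u]\ge i$. A two-dimensional range tree returns this sum in $O(\log^2n)$ time.

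By recursive halving we list the set $C$ of mismatches between $\mathrm{pred}(P)$ and $\mathrm{pred}(T_i)$. If we find more than $3k$, we stop and answer $k+1$, as Lemma 4 permits.

Call a start *relevant* if it lies in $C$, or is the first occurrence in $P$ of some $P[j]$ with $j\in C$, or is the first occurrence in $T_i$ of some $T_i[j]$ with $j\in C$. There are at most $9k$ relevant starts. We find them and the sizes of their strands by binary search in sorted occurrence lists.

A start outside $C$ is a first occurrence in both strings. An irrelevant start therefore shares neither of its two symbols with any other start, and its strand forms an isolated edge of $G(P,T_i)$. Hence $\mathrm{pd}(P,T_i)$ is the total size of the relevant strands minus the mwm of the graph they form. That graph has $O(k)$ edges. ∎

### 3.3 Pieces with many candidates

Suppose that Lemma 6 has produced $R$ and $q$, and let $\mathcal A$ be the alphabet of $R$.

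We first rename $P$ so that it is close to $R_0$ in Hamming distance, using an observation from [22]. Choose a heaviest edge at each vertex of $G(P,R_0)$. The edges not chosen at their left end weigh at most $\mathrm{pd}(P,R_0)$ in total, and the same holds on the right. So the edges chosen at both ends form a matching that misses weight at most $2\,\mathrm{pd}(P,R_0)$. Rename the matched symbols of $P$ to their partners, and the others to new symbols outside $\mathcal A$. Independently, do the same for $T$ and $R[0..n)$.

The sets of *defects*
$$D_P=\{j:P[j]\ne R[j]\},\qquad D_T=\{x:T[x]\ne R[x]\}$$
now have size at most $d=O(\kappa\log m)$.

For Hamming distance, only alignments at which two defects coincide need attention (compare [16]). Here distant defects can interact by competing for a symbol, so we must enlarge these sets.

A defect $j\in D_P$ *touches* those of $R[j]$ and $P[j]$ that lie in $\mathcal A$. Let $H(a)$ be the frequency of $a$ in $R[0..n)$. Call $a$ *$P$-critical* if more than $H(a)/32$ defects of $P$ touch it. Define touching and *$T$-critical* for $T$ in the same way. The critical symbols of either kind have total frequency at most $64d$.

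- Let $W_P$ consist of $D_P$, all $j\in[0,m)$ with $R[j]$ $P$-critical, and one occurrence in $R[0..m)$ of each symbol touched by $D_P$.
- Let $W_T$ consist of $D_T$, all $x\in[0,n)$ with $R[x]$ $T$-critical, and one occurrence in $R[n-m..m)$ of each symbol touched by $D_T$.

The chosen occurrences exist by (U), and both sets have size $O(d)$. Call $i$ *quiet* if $(W_P+i)\cap W_T=\emptyset$. Only $O(d^2)$ positions are not quiet.

**Lemma 9.** *Let $i\in[0,n-m]$ be a multiple of $q$.*

*(a) The value $\mathrm{pd}(R_i,T_i)$ depends on $i$ only through the set $W_T\cap[i,i+m)$.*

*(b) If $i$ is quiet, then $\mathrm{pd}(P,T_i)=\mathrm{pd}(P,R_0)+\mathrm{pd}(R_i,T_i)$.*

*Proof.* Suppose that a symbol $a$ occurs $h$ times in the underlying window of $R$ and is touched by at most $h/2$ defects. Then the edge $(a,a)$ weighs at least $h/2$, and the other edges at its endpoints weigh at most $h/2$ together. By exchanging edges, some maximum matching contains all such edges $(a,a)$ at once. We call these edges *forced*.

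(a) By (U), every symbol that is not $T$-critical has a forced edge in $G(R_i,T_i)$. The positions of the window not counted by these edges are the defects and the occurrences in $R$ of critical symbols, all of which lie in $W_T$. The distance is the number of these positions minus the mwm of the graph they form once the non-critical symbols of $\mathcal A$ are deleted.

(b) Let $g$ be the permutation of $\mathcal A$ with $R[x+i]=g(R[x])$, extended by the identity outside $\mathcal A$. Put $Y=g^{-1}(T_i)$. Then $Y$ differs from $R_0$ exactly on $D'=(D_T-i)\cap[0,m)$. Say that $a$ is *$Y$-critical* if $g(a)$ is $T$-critical, and that $j\in D'$ touches $R[j]$ and $Y[j]$. Quietness has three consequences.

1. $D_P\cap D'=\emptyset$.
2. No $P$-critical $a$ is touched by $D'$. Otherwise the chosen occurrence $x\in[n-m,m)$ of $g(a)$ has $x-i\in[0,m)$ and $R[x-i]=a$, so $x-i\in W_P$.
3. No $Y$-critical $a$ is touched by $D_P$. Otherwise the chosen occurrence $j$ of $a$ has $j+i\in W_T$.

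A $P$-critical symbol is touched by $D_P$, so by (3) it is not $Y$-critical. Call the symbols of $\mathcal A$ that are critical in neither sense *neutral*.

Consider the four graphs $G(X,Z)$ with $X\in\{P,R_0\}$ and $Z\in\{R_0,Y\}$. Let a neutral $a$ occur $h$ times in $R_0$, so that $g(a)$ occurs $h$ times in $R_i$. By (U), both $H(a)$ and $H(g(a))$ are at most $8h$. So $a$ is touched by at most $h/4$ positions from each of $D_P$ and $D'$, and $(a,a)$ is forced in all four graphs. By (1), its weight is $h$ minus a term depending only on $X$ and a term depending only on $Z$.

Delete the neutral vertices and split the rest into two parts. The first has both copies of the $P$-critical symbols and the left vertices outside $\mathcal A$. The second has both copies of the $Y$-critical symbols and the right vertices outside $\mathcal A$.

A position $j\in D_P$ contributes the edge $(X[j],R[j])$, which by (3) has no endpoint in the second part. A position $j\in D'$ contributes $(R[j],Z[j])$, which by (2) has no endpoint in the first. Every other position contributes $(R[j],R[j])$. So no edge joins the two parts, the first depends only on $X$, and the second only on $Z$.

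It follows that $\mathrm{mwm}(G(X,Z))$ is a function of $X$ plus a function of $Z$, and the same is true of $\mathrm{pd}(X,Z)$. Therefore
$$\mathrm{pd}(P,Y)+\mathrm{pd}(R_0,R_0)=\mathrm{pd}(P,R_0)+\mathrm{pd}(R_0,Y).$$
This is the claim, since $\mathrm{pd}(P,Y)=\mathrm{pd}(P,T_i)$ and $\mathrm{pd}(R_0,Y)=\mathrm{pd}(R_i,T_i)$. ∎

### 3.4 Correctness and time analysis

*Proof of Theorem 1.* Compute the candidates by Lemma 7, and answer $k+1$ at all other positions. Divide the positions into $O(n/m)$ groups of at most $\lfloor m/4\rfloor+1$ consecutive ones. For a group with candidate set $S\ne\emptyset$, take the piece of text from the first candidate to the end of the last candidate's window.

If $|S|\le c(\sigma+\kappa)\log m$, verify every candidate by Lemma 8.

Otherwise apply Lemma 6 to the piece and build $W_P$ and $W_T$ in $\tilde O(m)$ time. List the $O(d^2)$ positions that are not quiet, and verify the candidates among them. As $i$ grows, $W_T\cap[i,i+m)$ changes at most $2|W_T|$ times. By Lemma 9, all quiet candidates between two changes have the same distance, so we verify one and copy its answer.

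Since $d=O(k\log^2m)$, each group costs $\tilde O(m)$ time plus $\tilde O(\sigma+k^2)$ verifications. ∎

## 4 The streaming algorithm

By Lemma 4, running the algorithm of [17] on predecessor strings with threshold $4k+\sigma$ reveals the starts. Lemma 5 also needs their symbols and ranks. We cannot simply write these into the stream, because a renaming or a single substitution could change almost all of them.

Instead we build a hierarchy over the occurrences of each symbol, using recompression [20]. Locally consistent parsing was combined with [17] in a different way by Bhattacharya and Koucký [9].

**Reducing the alphabet.** Let $K=\sigma+k+1$. As in [19, Appendix C], keep the $K$ most recently seen distinct text symbols in $K$ slots, evicting the least recent when necessary, and replace each text symbol by its slot.

If a window has at most $K$ distinct symbols, none is evicted within the window after appearing in it, so the new window p-matches the old. Otherwise, applying this to a prefix shows that both windows have at least $K$ distinct symbols, and both are at distance more than $k$ from $P$. So the answers do not change.

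We also prefix the text with one copy of each slot. Then $\mathrm{pred}(T)$ is positive on every real window, and the starts are exactly the mismatches between $\mathrm{pred}(P)$ and $\mathrm{pred}(T)_i$.

**The hierarchy.** For each level $\ell$, draw pairwise independent hash functions $b_\ell$, with values in $\{0,1\}$, and $h_\ell$, with values in a large polynomial range. The same functions are used for $P$ and $T$.

The level-0 nodes of a symbol are its occurrences. Each is labelled by its predecessor value and is created when it arrives. The level-$\ell$ nodes of a symbol, in order, are divided into blocks.

- For even $\ell$, the blocks are the maximal runs of equal labels.
- For odd $\ell$, two neighbours share a block exactly when $b_\ell$ maps their labels to 0 and 1, in that order.

The last block is *open*. When a new level-$\ell$ node begins a new block, the previous block becomes a node of level $\ell+1$, created in the same time step. Its label is $h_\ell$ applied to its description, which is either a label and a multiplicity, or a list of at most two labels.

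With high probability no two different descriptions on a level collide. A label then determines the sequence of predecessor values below the node.

In the absence of collisions, neighbours on an odd level have different labels, so each such pair is joined with probability $1/4$. Hence $u$ nodes give rise to at most $3u/4$ nodes on the next level in expectation. With high probability, no node reaches some level $L=O(\log n)$.

The *record* of a node holds its label, its last position relative to its creation time, and its description. For each label in the description it also holds the number of occurrences below it (its *size*) and the sum of their predecessor values. A record has $O(\log n)$ bits, so we treat it as one symbol. It determines the last positions of the node's children, either explicitly or as an arithmetic progression.

Each input symbol creates at most one node per level. We encode it by $L$ symbols, each a record or a blank. The encoder stores only the last occurrence, frequency and open blocks of each symbol, which is $\tilde O(K)$ bits. We keep its final state for $P$ and its current state for $T$.

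**Lemma 10.** *If $\mathrm{pd}(P,T_i)\le k$, then the encoding of $P$ differs from the aligned part of the encoding of $T$ in $O(KL^2)$ places.*

*Proof.* By Lemma 4 there are $e\le4k+\sigma$ strands. For each strand and level we define a sequence of *shared* nodes. It is consecutive in both hierarchies, with the same labels, last positions and creation times up to the shift $i$.

On level 0, take the strand without its start. On level $\ell+1$, take the blocks both of whose boundaries separate two shared level-$\ell$ nodes of the strand. A boundary depends only on the two adjacent labels, and a block becomes a node when its right neighbour on level $\ell$ is created. So the required properties are preserved.

In either string, let $U_\ell$ count the unshared level-$\ell$ nodes created during the window. Then $U_0=e$. A node of level $\ell+1$ is created together with a level-$\ell$ node $v$ that begins a block. If $v$ is shared and the new node is not, then $v$ is one of the first two nodes of its shared sequence that begin a block. Thus $U_{\ell+1}\le U_\ell+2e$. The encodings differ only where an unshared node is created, so summing over the levels proves the lemma. ∎

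*Proof of the upper bound in Theorem 3.* Run the algorithm of [17] on the encodings, with the threshold from Lemma 10. If it reports no occurrence at the current alignment, answer $k+1$. Otherwise it reveals all differing records, and those on level 0 give the starts.

Let $j$ be a start, and let $v$ be a node above it in either hierarchy. Then $v$ was created during the window. If the other encoding had the same record in the same place, the two nodes would cover the same positions with the same predecessor values. This is impossible, since they would disagree at $j$. So the record of $v$ is revealed.

A node is identified within its level by its last position. We can therefore climb from $j$ by repeatedly scanning the revealed records and the open blocks for the parent. The climb ends in an open block, whose symbol we know. This gives $P[j]$ and $T_i[j]$. The rank of $j$ is the total size of the left siblings along its path in the pattern's hierarchy, plus the sizes of that symbol's open blocks on higher levels.

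By Lemma 5 we now have $G(P,T_i)$, which has $\tilde O(K)$ edges. The scans, and a maximum-weight matching by successive shortest paths, take $\tilde O(K^2)$ time and $\tilde O(K)$ space. ∎

## 5 The proof of Lemma 6

We begin with a lemma that will be applied twice, first to the predecessor strings and then to the strings themselves. Its counting step is a marking argument in the style of [5, 11, 13].

**Lemma 11.** *Let $X$ and $Y$ have lengths $m$ and $n\le5m/4$, and let $K\ge1$. Let $S\subseteq[0,n-m]$ contain $0$ and $n-m$, with $\mathrm{pd}(X,Y_i)\le K$ for all $i\in S$. Let $\nu$ be a bijection of $\mathbb Z$ with $\nu(x)>x$ that commutes with translation by each $i\in S$. Suppose that each orbit of $\nu$ is invariant under translation by some $\lambda\in[1,m/8]$, and that $Y[x]\ne Y[\nu(x)]$ for at most $B$ values of $x$ with $x,\nu(x)\in[0,n)$.*

*If $|S|>2B+24K$, then $c_1K\log m$ substitutions suffice to make $Y$ constant on every orbit, where $c_1\ge1$ is an absolute constant.*

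*Proof.* For a string $Z$ and $s\ge0$, let
$$E_s(Z)=\{x\ge0:\ \nu^s(x)<|Z|,\ \ \nu^s(x)-x\le3m/4,\ \ Z[x]\ne Z[\nu^s(x)]\}.$$
A position belongs to at most two pairs $(x,\nu^s(x))$. So for $i\in S$, the sets $E_s(X)$ and $E_s(Y_i)$ differ in at most $2K$ elements. Also $E_s(Y_i)+i\subseteq E_s(Y)$. Every pair counted by $E_s(Y)$ lies within $Y_0$ or within $Y_{n-m}$, whence
$$|E_s(Y)|\le2|E_s(X)|+4K.$$
Finally, $E_0(Y)=\emptyset$ and $|E_{s+1}(Y)|\le|E_s(Y)|+B$.

Suppose that $|E_s(Y)|\ge12K$ for some $s$, and take the least such $s$. Then $|E_s(Y)|<12K+B$ and $|E_s(X)|\ge4K$. Each $i\in S$ moves at least half of $E_s(X)$ into $E_s(Y)$. Counting pairs in $E_s(X)\times E_s(Y)$ gives $|S|\le2|E_s(Y)|<24K+2B$, a contradiction. Thus $|E_s(Y)|<12K$ for all $s$.

Every position of $J=[m/2,3m/4)$ is within $3m/4$ of every position of $[0,n)$. Consider an orbit $C$ with $h$ positions in $[0,n)$. By (U), at least $h/8$ of them lie in $J$. Choose one of these uniformly at random and copy its symbol to the whole orbit. The expected number of substitutions is at most
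$$\frac8h\cdot2\sum_{s=1}^{h-1}|E_s(Y)\cap C|\ \le\ 16\sum_{s=1}^{n}\frac{|E_s(Y)\cap C|}{s}.$$
The sum over all orbits is at most $192K\sum_{s\le n}1/s=O(K\log m)$. ∎

We now prove Lemma 6. Put $K=\sigma+4\kappa$, $D_1=c_1K\log m$ and $D_2=c_1\kappa\log m\le D_1$. Choose $c$ so that $|S|>100D_1$.

**Step 1: the predecessor string is nearly periodic.** Let $X=\mathrm{pred}(P)$ and $Y=\mathrm{pred}(T)$. By Lemma 4, $\mathrm{Ham}(X,Y_i)\le K$ for $i\in S$. Let $\rho$ be the smallest gap in $S$, so that $m/\rho\ge4(|S|-1)\ge100D_1$.

Comparing two elements of $S$ at distance $\rho$ shows that $X[j]\ne X[j+\rho]$ for at most $2K$ values of $j$. Each of $Y_0$ and $Y_{n-m}$ then has at most $4K$ such positions, and $Y$ has at most $8K$. Apply Lemma 11 with $\nu(x)=x+\rho$. It gives a bi-infinite string $Q$ with period $\rho$ and $\mathrm{Ham}(Y,Q[0..n))\le D_1$.

Let $q\le\rho$ be the least period of $Q$. For $i\in S$ we have $\mathrm{Ham}(Q_0,Q_i)\le2D_1+2K\le4D_1$. If $q$ did not divide $i$, these strings would differ in at least $\lfloor m/q\rfloor>4D_1$ places. So $q$ divides every element of $S$.

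**Step 2: $Q$ defines a regular string.** The text is covered by two windows, so it has at most $2(\sigma+\kappa)\le2K$ distinct symbols. Hence $Y$ has at most $2K$ zeros, and its entries sum to at most $2Kn$.

Each residue class modulo $q$ has at least $\lfloor m/q\rfloor-D_1\ge m/(2q)>2K$ positions at which $Y$ agrees with $Q$. It follows that all entries of $Q$ are positive, and that
$$\sum_{x=0}^{q-1}Q[x]\ \le\ \frac{2q}{m}\cdot2Kn\ \le\ 5Kq\ \le\ \frac m8.\tag{1}$$

Let $\mu(x)=x-Q[x]$. We claim that $\mu$ is injective. If $\mu(x)=\mu(y)$ with $x<y$, then $y-x<m/8$ by (1). More than $2D_1$ translates $(x+tq,y+tq)$ lie within $[0,n)$, and for one of them $Y$ agrees with $Q$ at both positions. Two positions of $T$ would then have the same predecessor, which is impossible.

Since $\mu$ is injective and commutes with translation by $q$, it permutes the residues modulo $q$, and so it is a bijection of $\mathbb Z$. Call its orbits *chains*, and let $R[x]$ be the name of the chain of $x$.

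Following a chain $C$ once around its cycle of residues moves back by a multiple $\lambda_C$ of $q$, and $\lambda_C\le m/8$ by (1). Thus $C$ is invariant under translation by $\lambda_C$. Each residue class that $C$ meets, it meets in a progression with difference $\lambda_C$. Translation by $q$ permutes the chains, so $R$ is regular with step $q$.

To compute these objects, obtain $Q$ by a majority vote of $Y$ in each residue class modulo $\rho$. Then find $q$, and assign the names in $R[0..n)$ from left to right using $\mu$.

**Step 3: the text is nearly constant on chains.** Let $\nu=\mu^{-1}$. If $T[x]\ne T[\nu(x)]$, then $Y$ and $Q$ differ at $\nu(x)$. So Lemma 11 applies to $P$ and $T$, with $\kappa$ in place of $K$ and with $B=D_1$. It gives a string $T'$ that is constant on chains and has $\mathrm{Ham}(T,T')\le D_2$. Consequently
$$\mathrm{Ham}(\mathrm{pred}(T'),Q[0..n))\le D_1+3D_2\le4D_1.\tag{2}$$

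**Step 4: few positions lie on chains that must be separated.** Group the chains by their symbol in $T'$. In each group, call one chain with the smallest $\lambda_C$ the *leader* and the others *followers*.

We claim that each residue class modulo $q$ has at most $8D_1$ follower positions in $[0,n)$. Let $x$ and $x+\lambda_C$ be positions in $[0,n)$ of a follower $C$. Some position $z$ of its leader lies strictly between them. The first position $y$ of $C$ after $z$ satisfies $\mathrm{pred}(T')[y]\le y-z<Q[y]$, so it is one of the mismatches in (2). A follower that meets the class does so in $u\ge2$ positions of $[0,n)$, and thus carries at least $u-1\ge u/2$ mismatches. The claim follows from (2).

A *clash* is a pair of positions on different chains with the same symbol in $T'$. At least one of the two lies on a follower. Let $F$ be a maximal family of disjoint clashes within $[0,m)$.

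For $i\in S$ we have $\mathrm{pd}(T'_0,T'_i)\le2\kappa+2D_2\le4D_2$, and translation by $i$ permutes the chains. So it maps all but $4D_2$ members of $F$ to clashes.

Suppose that $|F|\ge8D_2$. Then each $i\in S$ moves at least $|F|/2$ endpoints of members of $F$ onto followers. Each of the $2|F|$ endpoints stays in its residue class, so this happens to it for at most $8D_1$ values of $i$. Hence $|S|\le32D_1$, a contradiction.

So $|F|<8D_2$. By maximality, at most one chain in each group has a position in $[0,m)$ that is not an endpoint of a member of $F$. The other chains have at most $16D_2$ positions in $[0,m)$ in total, and by (U) at most $128D_2$ in $[0,n)$. Giving each of them a new symbol turns $T'$ into a string that p-matches $R[0..n)$. Therefore
$$\mathrm{pd}(T,R[0..n))\le129D_2,\qquad \mathrm{pd}(P,R_0)\le129D_2+\kappa.$$
This proves Lemma 6. ∎

## A Lower bounds

### A.1 Proof of Theorem 2

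The use of branching programs in string lower bounds goes back to [2]. Our reduction also exploits the boundary effect behind Lemma 4: a repeated symbol constrains a window only if both occurrences lie inside it.

Call two positions a *conflict* if they hold equal symbols in exactly one of $X$ and $Y$. Then $\mathrm{pd}(X,Y)$ is the size of a minimum vertex cover of the conflicts, since a set of positions is conflict-free exactly when the two strings p-match on it.

**Gadgets.** Replace $F$ by its conjunction with a new variable of $B$. Set this variable to true in the given assignments, so that *dummy* assignments, which satisfy no pair, are available.

By the theorems of Spira [24] and Barrington [8], we can construct in polynomial time a sequence of $L=s^{O(1)}$ permutations $\pi_1,\dots,\pi_L$ of $\{1,\dots,5\}$, each depending on one variable. Their product is the identity if $F(A,B)$ holds and a 5-cycle otherwise. After inserting identities, $L\ge2$ is even, and $\pi_\ell$ depends only on $A$ for odd $\ell$ and only on $B$ for even $\ell$.

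A gadget has positions $(\ell,z)$ for $0\le\ell\le L+1$ and $1\le z\le5$. Those with even $\ell$ form its *left half* and the others its *right half*, each of length $w=5(L+2)/2$.

For $1\le\ell\le L$, link $(\ell-1,z)$ to $(\ell,\pi_\ell(z))$, but omit the link at $(0,1)$ and the link at $(L,1)$. The pattern gadget for $A$ gives a private symbol to both ends of each link with odd $\ell$. The text gadget for $B$ does the same for even $\ell$. All other positions get unique symbols. No symbol repeats within a half.

The conflicts between the two gadgets are exactly the links. Before the omissions, the links form five paths with $L$ edges each, and each path needs $L/2$ covering vertices.

- If $F(A,B)$ holds, both omitted links belong to one path, which now needs $L/2-1$.
- Otherwise two paths have $L-1$ edges, and each still needs $L/2$.

So the gadgets are at distance $5L/2-1$ if $F(A,B)$ holds, and at distance $5L/2$ otherwise.

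**Assembly.** Take assignments $A_0,\dots,A_{a-1}$ and $B_0,\dots,B_{b-1}$ with $b\ge3a$, where the first $a$ and the last $a$ of the $B_t$ are dummies. Give the gadgets disjoint alphabets.

The pattern consists of the left halves for all $A_j$ in order, then $(b-a)w$ unique symbols, then the right halves in order. The text consists of the left halves for all $B_t$, followed by their right halves.

For $0\le u\le b-a$, the window at $uw$ contains both halves for $B_t$ exactly when $u\le t<u+a$. These are aligned with the halves for $A_{t-u}$. Every other position of the window holds a symbol that is unique in the window and faces a symbol that is unique in the pattern. The distance is therefore
$$\frac{5La}{2}-\big|\{j<a:F(A_j,B_{u+j})\}\big|.$$
Every pair $(A_j,B_t)$ with $B_t$ not a dummy is aligned for some $u$. So with $k=5La/2-1<aw$, one of these windows is reported if and only if some pair satisfies $F$.

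We can lengthen both strings by writing $q-1$ copies of a new symbol $\#$ after every symbol. At the windows starting at $uwq$, the copies of $\#$ are aligned with each other and create no conflicts.

**Parameters.** We may assume $\varepsilon<\alpha+\beta-1$. Let $M=\lceil N^{1/\gamma}\rceil$. If $M^\alpha<5w$, then $N=s^{O(1)}$ and exhaustive search suffices. Otherwise set
$$a=\lfloor M^\alpha/(5w)\rfloor,\qquad b=3\lfloor M^\beta/(5w)\rfloor,\qquad q=\lceil M/((a+b)w)\rceil .$$
Then $M\le m\le2M$, $k\le m^\alpha$ and $\sigma\le m^\beta$, and the text has length at most $2m$.

Concatenate $\lceil M^{\gamma-1}\rceil$ such texts, built from different parts of the second list, so that $n=O(m^\gamma)$. One call to the assumed algorithm tests $\Omega(M^{\gamma-1+\alpha+\beta}/w^2)$ pairs. So $O(N^2w^2/M^{\gamma-1+\alpha+\beta})$ calls cover all pairs. The total time, including the constructions and any repetition to reduce the error probability, is $\tilde O(N^{2-\varepsilon/\gamma})\,s^{O(1)}$. ∎

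### A.2 The lower bound in Theorem 3

The output determines the exact p-matches, so the $\Omega(\sigma)$ bound of [19, Theorem 2] applies.

For $\Omega(k)$, let Alice hold $x\in\{0,1\}^k$ and Bob an index $j<k$. Alice feeds the pattern $x0^k$ to the algorithm, and sends its memory together with the number $t$ of ones in $x$. Bob feeds the text of length $2k$ whose only 1 is at position $j$.

The Hamming distance is $t+1-2x_j\le k=m/2$. For binary strings $\mathrm{pd}=\min(\mathrm{Ham},m-\mathrm{Ham})$, so the algorithm outputs this value and Bob learns $x_j$. The randomised one-way communication complexity of indexing is $\Omega(k)$, which completes the proof. ∎
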